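\documentclass[a4paper,10pt]{article}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[cm]{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\dv}{div}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\W}{\mathcal{W}}

\title{\Large\bfseries Exit times of Brownian motion and strong uniqueness of Ricci flow on manifolds with collapsing ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
We prove strong uniqueness of the Ricci flow, in every dimension, for initial metrics of bounded curvature whose short loops satisfy a topological condition. The competing flow is only assumed to be complete, and no lower volume bound is imposed on the manifold or on any covering of it. The condition holds when the ends collapse to manifolds, as fibred cusps do, and for metrics of Poincar\'e type on the complement of a simple normal crossing divisor. The main tools are moment and exit time estimates for Brownian motion along the flow, together with a Feynman-Kac localization of Perelman's entropy.
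\end{abstract}

\section*{Introduction}

A one-sided bound on the Laplacian of a distance function controls, through It\^o's formula, the moments and exit times of a diffusion. Through the Feynman-Kac formula, these in turn force solutions to decay where a potential is large. Thalmaier and Thompson \cite{TT} pointed out how little geometry this scheme needs, and applied it on sub-Riemannian and metric measure spaces. Along a Ricci flow the one-sided bound is available however large the curvature may be. We use this fact to study the uniqueness of the flow itself.

A complete metric $g_0$ of bounded curvature generates a Ricci flow of bounded curvature, by Shi \cite{Shi}, and only one such flow, by Chen and Zhu \cite{CZ}. One says that \emph{strong uniqueness} holds for $g_0$ if every smooth complete flow starting from $g_0$ agrees with Shi's for as long as both exist. Chen \cite{Chen} proved this for non-negatively curved three-manifolds and asked whether it is true in general. Topping \cite{Topping2015} settled the case of surfaces. In higher dimensions, uniqueness was obtained under conditions on the competing flow by Kotschwar \cite{Kotschwar}, Cheng and Zhang \cite{ChengZhang} and Lee \cite{Lee}. Very recently, Huang and Peng \cite{HP1,HP2} extended Perelman's pseudolocality theorem to all complete flows and deduced strong uniqueness results, in particular for every complete flat metric.

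Pseudolocality gives a uniform curvature bound only if $g_0$, or its lift to a covering, is uniformly non-collapsed. This restriction is real. As Topping observed, a thin flat cylinder which is capped off far away can become extinct in an arbitrarily short time. Moreover, a hyperbolic cusp can contract instantly if a point is added at infinity \cite{Topping2012}. Hence no local estimate can decide the collapsed case, and a proof must use that the flow lives on one fixed manifold. We are not aware of a result in the literature that covers even the metric on $\R^4$ given outside a compact set by
\begin{equation}\label{eq:cusp}
ds^2+e^{-2s}\sigma_1^2+\sigma_2^2+\sigma_3^2,
\end{equation}
where $\sigma_1,\sigma_2,\sigma_3$ is the standard left-invariant coframe of $S^3$. It has bounded curvature and finite volume, and both the manifold and its end are simply connected.

Our main result, Theorem \ref{th:main}, proves strong uniqueness in all dimensions for the metrics of bounded curvature that we call \emph{coarsely incompressible}. Roughly speaking, their short geodesic loops may bound discs, but these discs cannot be shrunk inside the thin part, even if small jumps are allowed. This settles Chen's problem for two standard types of collapse. Theorem \ref{th:gap} covers all metrics for which, at one fixed small scale $s$, the balls centred in the thin part satisfy
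\[
d_{GH}\big(B(z,s),B^{\R^k}(0,s)\big)\leq \epsilon_0 s
\]
for some $k$, which may be smaller than the dimension. Theorem \ref{th:poincare} covers all metrics of Poincar\'e type, where the rank of the collapse varies within a single end.

Firstly, in Section \ref{sec:bm}, we run Brownian motion backwards from a point of space-time. By a second moment estimate, its law at time zero has a centre which is determined up to an error of order $\sqrt t$. Secondly, in Section \ref{sec:pseudo}, we prove pseudolocality on coverings of small regions of space-time. These are neither complete nor products, so the theorems mentioned above do not apply. We confine the diffusion by a potential and estimate the cost in the manner of \cite{Carmona,TT}. Thirdly, in Section \ref{sec:unique}, we show that the coverings are non-collapsed at time zero. If a short loop were contractible in such a region, then the centres of Brownian motion would shrink a disc spanning it.

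We do not solve Chen's problem for all metrics of bounded curvature. Our condition can fail when the collapse has singular orbits, as explained at the end of Section \ref{sec:unique}, and that case remains open.

\section{Brownian motion along a Ricci flow}\label{sec:bm}

Let $M$ be a connected manifold of dimension $n\geq2$. A \emph{complete Ricci flow} is a family of complete metrics $g_t$, smooth on $M\times[0,T]$, with $\partial_tg=-2\Ric$. We write $d_t$ and $B_t$ for distances and open balls, $R$ for the scalar curvature, and
\[
\Box:=\partial_t-\Delta,\qquad \Box^*:=-\partial_t-\Delta+R.
\]
The symbol $C_n$ denotes a constant depending only on $n$. On a compact $g_{t_0}$-ball, the metrics $g_t$ and $g_{t_0}$ differ by a factor of at most $e^{C|t-t_0|}$. It follows that $d_t(x,y)$ is locally Lipschitz in $(x,y,t)$ and that the sets $\{(x,t):d_t(x_0,x)\leq\rho\}$ are compact.

\subsection{Comparison theorems}

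For continuous $h$, the inequality $\Box h\geq f$ is understood in the barrier sense. That is, near each point with $t>0$ there is a smooth function which lies above $h$, and which equals $h$ and satisfies the inequality at that point. The weak maximum principle holds for such supersolutions. The two inequalities below are due to Perelman \cite[Lemma 8.3]{Perelman} and Bamler \cite{Bamler}, respectively. We recall the proof to show that it involves only one minimizing geodesic.

\begin{lemma}\label{lem:comp}
Set $r(x,t):=d_t(x_0,x)$ and $H:=(n-1)\pi^2/2+4$.
\begin{enumerate}
\item[i)] If $\Ric\leq(n-1)\rho^{-2}$ on $B_t(x_0,\rho)$ then $\Box r\geq-2n/\rho$ at time $t$ wherever $r\geq\rho$. The barriers have unit gradient at the point of contact.
\item[ii)] On $M\times M$ we have $(\partial_t-\Delta_x-\Delta_y)\,d_t^2(x,y)\geq-H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma:[0,d]\to M$ be a minimizing $g_t$-geodesic from $y$ to $x$. Extend $\xi\in T_xM$ and $\xi'\in T_yM$ to parallel fields along $\gamma$. Consider the curve $s\mapsto\exp_{\gamma(s)}(\alpha(s)\xi+\beta(s)\xi')$, where $\alpha(0)=\beta(d)=0$ and $\alpha(d)=\beta(0)=1$. Its length $L$, measured at times near $t$, is a smooth upper barrier for the distance between its endpoints. The variation formulas give $|\nabla_xL|=|\nabla_yL|=1$ and
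\[
\partial_tL=-\int_0^d\Ric(\dot\gamma,\dot\gamma)\,ds,\qquad \Delta_xL=\int_0^d\big((n-1)\dot\alpha^2-\alpha^2\Ric(\dot\gamma,\dot\gamma)\big)\,ds,
\]
and likewise for $\Delta_yL$ with $\beta$ in place of $\alpha$. For i), fix $y=x_0$ and take $\alpha=\min\{s/\rho,1\}$, which gives $\Box L\geq-\frac53(n-1)/\rho$. For ii), take $\alpha=\sin(\pi s/2d)$ and $\beta=\cos(\pi s/2d)$. The curvature terms cancel, leaving $(\partial_t-\Delta_x-\Delta_y)L^2=-H$. Near the diagonal $d_t^2$ is smooth, and on it the left-hand side of ii) equals $-4n\geq-H$.
\end{proof}

\subsection{It\^o formula and exit time estimate}

Brownian motion started from $(x,t)$ is the diffusion $(X_s)_{0\leq s\leq t}$ with generator $\Delta_{g_{t-s}}$ and $X_0=x$, see \cite{ACT}. Set $Z_s:=(X_s,t-s)$. Suppose $h\geq0$ and $\Box h\geq0$. On any compact smooth cylinder, $h$ dominates the solution of the heat equation with the same parabolic boundary values. Applying It\^o's formula to that solution shows that $h(Z_s)$, stopped on leaving a relatively compact smooth domain, is a supermartingale. The non-explosion in the next theorem is due to Kuwada and Philipowski \cite{KP}.

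\begin{theorem}\label{th:exit}
Suppose $\Ric\leq(n-1)\rho^{-2}$ on $B_t(x_0,\rho)$ for all $t\in[0,T]$. Then
\[
\mathbb{P}^{(x_0,t)}\Big\{\sup_{s\leq t}r(Z_s)\geq\rho'\Big\}\leq\frac{C_nt}{\rho(\rho'-\rho)}
\]
for all $\rho'\geq2\rho$. In particular, Brownian motion along a complete Ricci flow does not explode.
\end{theorem}

\begin{proof}
Fix a smooth non-decreasing $\phi$ with $\phi=0$ on $[0,1]$ and $\phi(s)=s-1$ for $s\geq2$. By Lemma \ref{lem:comp}, the function $h=\phi(r/\rho)+C_nt/\rho^2$ satisfies $\Box h\geq0$. The maximal inequality for non-negative supermartingales gives the estimate up to the lifetime. A suitable $\rho$ exists for every $x_0$, so letting $\rho'\to\infty$ excludes explosion.
\end{proof}

\subsection{Second moment and centres}

Denote by $\nu_{x,t}$ the law of $X_t$ under $\mathbb{P}^{(x,t)}$, viewed as a probability measure on $(M,g_0)$. If $f$ is bounded and continuous then $\int f\,d\nu_{x,t}$ solves the heat equation with initial value $f$. Thus $\nu_{x,t}$ is weakly continuous on $M\times[0,T]$. In $\R^n$, the mean square distance between two independent such motions grows at the rate $4n$. The next estimate, and the resulting notion of centre, were introduced for compact flows by Bamler \cite{Bamler}.

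\begin{theorem}\label{th:moment}
For every complete Ricci flow,
\[
\iint d_0^2\,d\nu_{x,t}\,d\nu_{y,t}\leq d_t^2(x,y)+Ht .
\]
\end{theorem}

\begin{proof}
Apply the supermartingale property on $M\times M$ to $d_t^2+Ht$, using Lemma \ref{lem:comp}. Then remove the stopping by Theorem \ref{th:exit} and Fatou's lemma.
\end{proof}

Taking $x=y$, we can choose for each $(x,t)$ a \emph{centre} $c(x,t)\in M$ such that $\int d_0^2(c(x,t),\cdot)\,d\nu_{x,t}\leq Ht$. Necessarily $c(x,0)=x$. With $\sigma:=\sqrt{HT}$, Markov's inequality gives
\begin{equation}\label{eq:mass}
\nu_{x,t}\big(B_0(c(x,t),2\sigma)\big)\geq\tfrac34 .
\end{equation}
We call a map into a metric space \emph{$\eta$-continuous} if every point has a neighbourhood whose image has diameter less than $\eta$.

\begin{corollary}\label{cor:centre}
The map $c:M\times[0,T]\to(M,d_0)$ is $9\sigma$-continuous, and
\[
d_0\big(c(x,t),c(y,t)\big)\leq d_t(x,y)+3\sigma .
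\]
\end{corollary}

\begin{proof}
For $(x',t')$ near $(x,t)$, weak continuity shows that the open ball in \eqref{eq:mass} has $\nu_{x',t'}$-measure greater than $\frac12$. It therefore meets $B_0(c(x',t'),2\sigma)$, and the two centres are within $4\sigma$ of each other. The inequality follows from Theorem \ref{th:moment} and the triangle inequality in $L^2(\nu_{x,t}\otimes\nu_{y,t})$.
\end{proof}

So far nothing prevents $c(x,t)$ from lying far from $x$. The exit time estimate does show that centres can neither leave nor enter a region of bounded curvature quickly.

\begin{lemma}\label{lem:drift}
Suppose $|\Rm|\leq\Lambda$ on $B_0(y,a)\times[0,T]$. If $T\leq T_0(n,a,\Lambda)$ then, for all $t\leq T$:
\begin{enumerate}
\item[i)] $\frac14g_0\leq g_t\leq4g_0$ on $B_0(y,a)$;
\item[ii)] $d_0(c(y,t),y)\leq a/4$;
\item[iii)] $c(x,t)\neq y$ whenever $d_0(x,y)\geq a/4$.
\end{enumerate}
\end{lemma}

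\begin{proof}
Part i) follows from the flow equation. For $T_0$ small we have $2\sigma\leq a/8$, and Theorem \ref{th:exit} with $\rho=\min\{a/16,\Lambda^{-1/2}\}$ and $\rho'=2\rho$ gives
\[
\nu_{z,t}\big(B_0(z,a/8)\big)\geq\tfrac12\qquad\text{whenever } d_0(z,y)\leq a/4 .
\]
Together with \eqref{eq:mass} this proves ii). If $d_0(x,y)\geq a/4$ then a path from $x$ to $B_0(y,a/8)$ must hit a point $z$ with $d_0(z,y)=a/4$. The balls $B_0(z,a/8)$ and $B_0(y,a/8)$ are disjoint, so the strong Markov property yields $\nu_{x,t}(B_0(y,a/8))\leq\frac12$. Comparing with \eqref{eq:mass} proves iii).
\end{proof}

\section{Pseudolocality on local coverings}\label{sec:pseudo}

Given a complete Ricci flow, consider the connected open set
\begin{equation}\label{eq:P}
\mathcal{P}:=\{(x,t)\in M\times[0,T]:d_t(x_0,x)<\rho\}.
\end{equation}
A \emph{tube of radius $\rho$ about $x_0$} is a covering space $\N$ of $\mathcal{P}$, together with a lift $o$ of the line $\{x_0\}\times[0,T]$. It inherits the function $t$, the vector field $\partial_t$ and the metrics $g_t$ on its time slices. In this section $r$ denotes the distance to $o$ within a slice, and $B_t(o,\cdot)$ the corresponding balls.

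For $\rho'<\rho$, lifting geodesics shows that $B_t(o,\rho')$ is relatively compact and projects onto $B_t(x_0,\rho')$. Its points are joined to $o$ by minimizing geodesics. A compact subset of a slice has a product neighbourhood in $\N$. Hence, as before, $\{r\leq\rho'\}$ is compact, $r$ is Lipschitz near it, and Lemma \ref{lem:comp} i) holds there.

For $\tau>0$ put $\omega(\tau):=n+\frac n2\log(4\pi\tau)$. Perelman's entropy \cite{Perelman}, and its infimum over an open set $U$ as studied by Wang \cite{Wang}, are
\begin{align*}
\W(u,g,\tau)&:=\int\Big(\tau\frac{|\nabla u|^2}{u}+\tau Ru-u\log u-\omega(\tau)u\Big)\,dg,\\
\mu(U,g,\tau)&:=\inf\Big\{\W(w^2,g,\tau):w\in C_c^\infty(U),\ \int w^2\,dg=1\Big\}.
\end{align*}

\subsection{Feynman-Kac functionals}

In this subsection and the next we assume:
\begin{itemize}
\item[(\textbf{A})] $\N$ is a tube of radius greater than $1$, $T\leq\frac1{16}$, and $\Ric\leq(n-1)/t$ on $B_t(o,\sqrt t)$ for $0<t\leq T$.
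\end{itemize}
Set $\Omega:=\{r<1\}$ and $b:=1-r$. By Lemma \ref{lem:comp},
\begin{equation}\label{eq:boxr}
\Box r\geq-2n\,t^{-1/2}\qquad\text{on }\{\tfrac14\leq r<1\}.
\end{equation}
Constants implied by $O(\cdot)$ may depend on the flow, and $\partial^k$ denotes space-time derivatives of order $k$ in a fixed finite atlas covering $\overline\Omega$.

For $j\geq1$, mollifying $b$ at a scale which is a small multiple of $2^{-j}$ produces a smooth $b_j$ with $|b_j-b|\leq2^{-j-2}$, $|\nabla b_j|\leq2$ and $\partial^kb_j=O(2^{j(k-1)})$ for $k\geq1$. Composing $2^jb_j$ with a fixed cut-off, we obtain $\chi_j:\Omega\to[0,1]$ equal to $1$ on $\{b\leq2^{-j}\}$ and to $0$ on $\{b\geq2^{1-j}\}$. It satisfies $|\nabla\chi_j|\leq C_n2^j$ and $\partial^k\chi_j=O(2^{jk})$. With $\chi_0:=1$, the smooth potential $V:=\sum_{j\geq0}16^{j+1}\chi_j$ satisfies
\begin{equation}\label{eq:V}
b^{-4}\leq V\leq C_nb^{-4},\qquad|\nabla V|\leq C_nb^{-5},\qquad\partial^kV=O(b^{-4-k}).
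\end{equation}
Let $\zeta$ be the exit time of $Z$ from $\Omega$. For $z\in\Omega$ at time $t$, define
\[
q(z):=\E^z\Big[e^{-\int_0^tV(Z_s)ds}\,\mathbf{1}_{\{\zeta>t\}}\Big],\qquad F(z):=\E^z\Big[\int_0^{t\wedge\zeta}|\nabla V|^2(Z_s)\,e^{-\int_0^sV(Z_{s'})ds'}ds\Big].
\]
These are increasing limits of solutions to Dirichlet problems on an exhaustion of $\Omega$, for the equations
\[
(\Box+V)q=0,\quad q|_{t=0}=1,\qquad\qquad(\Box+V)F=|\nabla V|^2,\quad F|_{t=0}=0.
\]
They therefore lie below every non-negative supersolution, and they are smooth solutions once they are locally bounded. Clearly $0\leq q\leq1$.

\begin{lemma}\label{lem:fk}
Assume (\textbf{A}). Then $F\leq C_nb^{-6}$ on $\Omega$ and $q\geq1-C_n\sqrt t$ on $\{r\leq\frac12\}$.
\end{lemma}

\begin{proof}
Let $h=\phi(r)$, where $\phi$ is smooth and non-decreasing, equals $1$ on $[0,\frac14]$ and equals $(1-r)^{-6}$ on $[\frac12,1)$. By \eqref{eq:boxr}, \eqref{eq:V} and Young's inequality, there is $C=C(n)$ with
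\[
(\Box+V)h\geq\big(b^{-4}-C_nt^{-1/2}b^{-1}-C_nb^{-2}\big)h\geq\big(\tfrac12b^{-4}-Ct^{-2/3}\big)h .
\]
Hence $(\Box+V)(e^{3Ct^{1/3}}h)\geq\frac12b^{-4}h\geq C_n^{-1}|\nabla V|^2$, which bounds $F$.

Next let $\psi$ be smooth and non-increasing, equal to $1$ on $[0,\frac12]$ and to $0$ on $[\frac34,1]$. Then $(\Box+V)\psi(r)\leq C_nt^{-1/2}$. So $\psi(r)-2C_n\sqrt t$ is a subsolution on the compact set $\{r\leq\frac34\}$. It lies below $q$ on the parabolic boundary of this set, and hence throughout.
\end{proof}

Fix $T_n\leq\frac1{16}$ such that $q\geq\frac12$ on $\{r\leq\frac12\}$ whenever $T\leq T_n$. The slices of $\Omega$ are connected, so the strong maximum principle then gives $q>0$ on $\Omega$.

\subsection{Entropy inequality}

On a closed manifold $\mu(M,g_T,\tau)\geq\mu(M,g_0,\tau+T)$. Local versions were proved by Wang \cite{Wang} and, for arbitrary complete flows, by Huang and Peng \cite{HP2}. The following version uses no information from outside $\Omega$.

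\begin{theorem}\label{th:entropy}
Assume (\textbf{A}) with $T\leq T_n$. Then, for all $\tau_0>0$,
\[
\mu\big(B_T(o,\tfrac12),g_T,\tau_0\big)\geq\mu\big(B_0(o,1),g_0,\tau_0+T\big)-C_n(\tau_0+T)^2 .
\]
\end{theorem}

\begin{proof}
Take $w\in C_c^\infty(B_T(o,\frac12))$ with $\int w^2dg_T=1$, and $\epsilon>0$. Subscripts on functions indicate the time. Let $u$ be the minimal non-negative solution on $\Omega$ of
\[
(\Box^*+V)u=0,\qquad u_T=w^2/q_T+\epsilon e^{-V}.
\]

We first examine the boundary behaviour. By \eqref{eq:V} we have $\Box^*V^{-k}=O(b^{-2}V^{-k})$. So, for every $k$, the function $A_ke^{A_k(T-t)}V^{-k}$ is a supersolution dominating $u_T$ if $A_k$ is large. Thus $u$ exists and is $O(b^k)$ for all $k$. It is positive by the strong maximum principle, applied along $o$ and then on slices. Local parabolic estimates, on cylinders whose radius is a small multiple of $b^2$, show that all derivatives of $u$ are $O(b^k)$ for all $k$. They also show that each derivative of $q$ grows at most like a power of $1/b$. By Taylor's formula, a positive function $f$ on a ball of radius $s$ satisfies $|\nabla f|^2/f\leq C(\sup|\nabla^2f|+s^{-2}f)$ at the centre. So $|\nabla u|^2/u$ has the same rapid decay, and $|\nabla q|^2/q$ has polynomial growth.

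If $f$ and $\varphi$ are smooth on $\Omega$ and one of them has compact support, then
\begin{equation}\label{eq:green}
\int f_T\varphi_T\,dg_T-\int f_0\varphi_0\,dg_0=\iint\big(\varphi\,(\Box+V)f-f\,(\Box^*+V)\varphi\big),
\end{equation}
where the double integral is over $\Omega$ with respect to $dg_t\,dt$. Take $\varphi=(1-\chi_j)u$ and let $f$ be $q$, $F$ or $-q\log q$. In each case $f=O(b^{-6})$ and $(\Box+V)f\geq0$, since
\[
(\Box+V)(-q\log q)=\frac{|\nabla q|^2}{q}+Vq .
\]
As $j\to\infty$, the last term of \eqref{eq:green} vanishes by the decay of $u$. Monotone convergence and Lemma \ref{lem:fk} then give
\begin{gather}
m:=\int u_0\,dg_0=\int q_Tu_T\,dg_T=1+O(\epsilon),\qquad\iint|\nabla V|^2u=\int F_Tu_T\,dg_T\leq C_n+O(\epsilon),\label{eq:cost}\\
-\int u_Tq_T\log q_T\,dg_T=\iint\Big(\frac{|\nabla q|^2}{q}+Vq\Big)u.\label{eq:qlogq}
\end{gather}

Now put $\tau:=\tau_0+T-t$ and
\[
v:=\tau\Big(-2\Delta u+\frac{|\nabla u|^2}{u}+Ru\Big)-u\log u-\omega(\tau)u .
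\]
In the absence of a potential, Perelman's pointwise computation \cite[Proposition 9.1]{Perelman} gives $\Box^*v=-2\tau|\Ric-\nabla^2\log u-g/2\tau|^2u\leq0$. The potential adds $Vu$ to $\partial_tu$. It therefore adds to $\partial_tv$ the linearization of $v$ in the direction $Vu$, which is $Vv-2\tau\dv(u\nabla V)-Vu$. Hence
\[
(\Box^*+V)v\leq2\tau\dv(u\nabla V)+Vu .
\]
Apply \eqref{eq:green} with $f=(1-\chi_j)q$ and $\varphi=v$, integrate the divergence by parts and let $j\to\infty$. Since $u$ and $v$ are $O(b^k)$ for all $k$, and $q_0=1$, we obtain
\begin{equation}\label{eq:qv}
\int q_Tv_T\,dg_T\geq\W(u_0,g_0,\tau_0+T)+\iint\big(2\tau\langle\nabla q,\nabla V\rangle-Vq\big)u .
\end{equation}
An integration by parts at time $T$ shows that
\[
\W(q_Tu_T,g_T,\tau_0)=\int\Big(q_Tv_T+\tau_0\frac{|\nabla q_T|^2}{q_T}u_T-u_Tq_T\log q_T\Big)dg_T .
\]
Drop the middle term and insert \eqref{eq:qlogq} and \eqref{eq:qv}. The terms $Vqu$ cancel, and completing the square gives
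\[
\W(q_Tu_T,g_T,\tau_0)-\W(u_0,g_0,\tau_0+T)\geq\iint\Big(\frac{|\nabla q|^2}{q}+2\tau\langle\nabla q,\nabla V\rangle\Big)u\geq-\iint\tau^2|\nabla V|^2qu .
\]
By \eqref{eq:cost} and $q\leq1$, the right-hand side is at least $-(\tau_0+T)^2(C_n+O(\epsilon))$.

Testing with multiples of $(1-\chi_j)\sqrt{u_0}$ shows that
\[
\W(u_0,g_0,\tau_0+T)\geq m\,\mu\big(B_0(o,1),g_0,\tau_0+T\big)-m\log m .
\]
Finally, $q_Tu_T=w^2+\epsilon q_Te^{-V}$ and the map $f\mapsto|\nabla f|^2/f$ is subadditive. So $\W(q_Tu_T,g_T,\tau_0)\leq\W(w^2,g_T,\tau_0)+o(1)$ as $\epsilon\downarrow0$. Let $\epsilon\downarrow0$ and take the infimum over $w$.
\end{proof}

\subsection{Curvature estimates}

We pass from entropy to curvature by a blow-up argument of the kind used in \cite[Section 10]{Perelman} and \cite{Wang}. Three known results will be needed.
\begin{itemize}
\item[(\textbf{F1})] If a ball $B(x,s)$ is relatively compact, has $|\Rm|\leq\Lambda$ and has volume at least $\kappa>0$, then $\inj(x)$ has a positive lower bound depending only on $n,s,\Lambda,\kappa$. See \cite{CGT}.
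\item[(\textbf{F2})] If $(N,g_t)_{t\in[0,S)}$ is a complete Ricci flow of bounded curvature and $\mu(N,g_0,\tau)\geq0$ for some $\tau\in(0,S)$, then the flow is Euclidean. See \cite[Lemma 3.1]{LNN}.
\item[(\textbf{F3})] If the balls $B_t(x_0,s)$ of a Ricci flow are relatively compact, with $|\Rm|\leq s^{-2}$ on $B_0(x_0,s)$ and $|\Rm|\leq1/t$ on $B_t(x_0,s)$ for $0<t\leq T$, then $|\Rm|\leq C_ns^{-2}$ on $B_t(x_0,s/2)$ for $t\leq T$. See \cite[Theorem 3.1]{Chen}.
\end{itemize}

\begin{theorem}\label{th:pseudo}
There exists $\delta=\delta(n)>0$ with the following property. Suppose $\N$ is a tube of radius greater than $1$, $T\leq\delta$, and $\mu(B_0(o,1),g_0,\tau)\geq-\delta$ for all $\tau\in(0,1]$. Then $|\Rm|\leq1/t$ on $\{r\leq\frac14\}$.
\end{theorem}

\begin{proof}
Suppose there are counterexamples for a sequence $\delta\downarrow0$. On the compact set $\{r\leq\frac12\}$ consider
\[
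\Phi:=|\Rm|\,\min\big\{t,\,16\delta(\tfrac12-r)^2\big\}.
\]
This function vanishes where $t=0$ or $r=\frac12$, and equals $t|\Rm|$ where $r\leq\frac14$. Let $\bar t>0$ be the first time at which $\Phi$ reaches $1$, say at $\bar z$. Then (\textbf{A}) holds on $[0,\bar t]$. By Theorem \ref{th:entropy},
\begin{equation}\label{eq:mu}
\mu\big(B_t(o,\tfrac12),g_t,\tau\big)\geq-\delta-4C_n\delta^2\qquad\text{for }0<t\leq\bar t,\ 0<\tau\leq\delta .
\end{equation}

Put $e:=\frac12-r(\bar z)$ and $\ell^2:=\min\{\bar t,16\delta e^2\}$, so that $|\Rm|(\bar z)=\ell^{-2}$. On the compact set
\[
\mathcal{R}:=\big\{r\leq\tfrac12-\tfrac e2,\ \bar t-\tfrac12\ell^2\leq t\leq\bar t\big\}
\]
we have $|\Rm|\leq4\ell^{-2}$. Minimizing geodesics from $o$ to points of $\mathcal{R}$ lie in $\mathcal{R}$. Hence, by \cite[Lemma 8.3(b)]{Perelman}, $r$ increases at a rate of at most $8n/\ell$ along the flow of $-\partial_t$ in $\mathcal{R}$. The total increase is at most $4n\ell\leq16n\sqrt\delta\,e<e/4$. Consequently the flow lines through $B_{\bar t}(\bar z,e/4)$ remain in $\mathcal{R}$ down to time $\bar t-\frac12\ell^2$, and form an ordinary Ricci flow.

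Rescale so that $\ell=1$ and shift $\bar t$ to $0$. We obtain flows on $[-\frac12,0]$ with $|\Rm|\leq4$, defined on balls whose radii tend to infinity. Testing \eqref{eq:mu} with a cut-off function, as in \cite[Section 4]{Perelman}, bounds the volume of the unit ball about $\bar z$ from below. By (\textbf{F1}) and Hamilton's compactness theorem \cite{Hamilton}, a subsequence converges smoothly to a complete flow on $(-\frac12,0]$ with $|\Rm|\leq4$ and $|\Rm|(\bar z)=1$. By \eqref{eq:mu}, its slices satisfy $\mu\geq0$ for all $\tau\leq1$. This contradicts (\textbf{F2}).
\end{proof}

\begin{corollary}\label{cor:pseudo}
Given $n$ and $\Lambda,\rho,\kappa>0$, there exist $a'\in(0,\rho]$ and $\Lambda',T_1>0$ with the following property. Suppose a complete Ricci flow has $|\Rm|\leq\Lambda$ at time zero, $T\leq T_1$, and some tube of radius $\rho$ about $x_0$ satisfies $\vol B_0(o,\rho/2)\geq\kappa$. Then $|\Rm|\leq\Lambda'$ on $B_0(x_0,a')\times[0,T]$.
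\end{corollary}

\begin{proof}
Let $\epsilon>0$. By (\textbf{F1}) and the existence of harmonic coordinates \cite{JK}, we can rescale by a factor depending only on $n,\Lambda,\rho,\kappa,\epsilon$ so that $\rho>2$ and $B_0(o,1)$ lies in a chart with
\[
|g_{ij}-\delta_{ij}|+|\partial g_{ij}|+|\Rm|\leq\epsilon
\]
at time zero. Apply the Euclidean logarithmic Sobolev inequality, with parameter $\tau/(1+C_n\epsilon)$, to $w(\det g_{ij})^{1/4}$. This gives $\mu(B_0(o,1),g_0,\tau)\geq-C_n\epsilon$ for $\tau\leq1$.

For small $\epsilon$ and $T_1$, Theorem \ref{th:pseudo} yields $|\Rm|\leq1/t$ on $B_t(o,\frac14)$, and therefore on its projection $B_t(x_0,\frac14)$. By (\textbf{F3}) we have $|\Rm|\leq C_n$ on $B_t(x_0,\frac18)$. By the flow equation this ball contains $B_0(x_0,\frac1{16})$ for a time depending only on $n$.
\end{proof}

\section{Strong uniqueness}\label{sec:unique}

It remains to find tubes that satisfy the volume hypothesis of Corollary \ref{cor:pseudo}. Write $D$ for the closed unit disc. Geodesic loops are non-constant and may have a corner at the base point. The following definition uses homotopies with small jumps, in the spirit of the discrete homotopies of \cite{BP}.

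\begin{definition}\label{def:inc}
Let $\bar g$ be a complete metric on $M$, let $U\subset M$ and let $\eta>0$. A loop $\gamma:\partial D\to M$ based at $x_0$ is \emph{$\eta$-compressible in $U$} if there is an $\eta$-continuous map $h:D\times[0,1]\to U$ such that:
\begin{enumerate}
\item[i)] $h(\cdot,0)$ is continuous;
\item[ii)] $h(\cdot,s)=\gamma$ on $\partial D$ for every $s$;
\item[iii)] $h(\cdot,1)$ takes values in $B(x_0,\eta)$.
\end{enumerate}
The metric $\bar g$ is \emph{coarsely incompressible} if, for some $\eta>0$, no geodesic loop of length less than $\eta$ is $\eta$-compressible in the thin part $\{\inj<\eta\}$.
\end{definition}

By i) and ii), the condition holds whenever short geodesic loops are non-contractible, in particular when the universal covering has positive injectivity radius. Its purpose is to allow such loops to be contractible.

\subsection{Propagation of curvature bounds}

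Fix a complete Ricci flow and a complete metric $\bar g$. We assume that $g_0$ and $\bar g$ both satisfy $|\Rm|\leq\Lambda$, and that $\lambda^{-2}\bar g\leq g_0\leq\lambda^2\bar g$ for some $\lambda\geq1$. Call $A\subset M$ \emph{regular} if, for some $a>0$ and $T'>0$, the curvature of the flow is bounded on $\{d_0(\cdot,A)<a\}\times[0,T']$. The empty set is regular.

\begin{proposition}\label{prop:key}
Suppose $A$ is regular, $A'\subset M$ and $\eta>0$. Suppose that, for the metric $\bar g$, no geodesic loop of length less than $\eta$ based in $A'$ is $\eta$-compressible in $M\setminus A$. Then $A'$ is regular.
\end{proposition}

\begin{proof}
Let $a$ be as in the definition of regularity. It suffices to obtain uniform bounds near those $x_0\in A'$ with $d_0(x_0,A)\geq a/2$. Set
\[
\rho:=\min\{a/8,\ \eta/3\lambda\}.
\]
Consider a tube of radius $\rho$ whose initial slice contains no $\bar g$-geodesic loop at $o$ shorter than $\rho/\lambda$. By Klingenberg's lemma, the $\bar g$-injectivity radius at $o$ is bounded below in terms of $\rho/\lambda$ and $\Lambda$. Hence
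\begin{equation}\label{eq:kappa}
\vol B_0(o,\rho/2)\geq\kappa=\kappa(n,\Lambda,\lambda,\rho)>0 .
\end{equation}
Let $a',\Lambda',T_1$ be given by Corollary \ref{cor:pseudo} for these data. Decrease $T$ so that $T\leq T_1$, $T\leq T_0(n,a',\Lambda')$ and $9\sigma\leq\rho/2$, and so that Lemma \ref{lem:drift} applies to $B_0(y,a)$ for every $y\in A$. None of these choices depends on $x_0$.

Suppose that $S\in(0,T]$ satisfies
\begin{equation}\label{eq:boot}
d_0(c(x_0,t),x_0)\leq\rho\qquad\text{for all }t\leq S .
\end{equation}
We claim that $|\Rm|\leq\Lambda'$ on $B_0(x_0,a')\times[0,S]$. Define $\mathcal{P}$ by \eqref{eq:P} with $S$ in place of $T$, and let $\N$ be its universal covering. By \eqref{eq:kappa} and Corollary \ref{cor:pseudo}, it is enough to show that no $\bar g$-geodesic loop $\gamma$ at $x_0$ shorter than $\rho/\lambda$, placed at time zero, is contractible in $\mathcal{P}$.

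If it were, there would be a continuous map $\xi\mapsto(x(\xi),t(\xi))$ from $D$ to $\mathcal{P}$ equal to $(\gamma,0)$ on $\partial D$. Define
\[
h(\xi,s):=c\big(x(\xi),\,s\,t(\xi)\big).
\]
By Corollary \ref{cor:centre}, the map $h$ is $\eta$-continuous for $\bar g$, since $9\lambda\sigma\leq\eta$. As $c(\cdot,0)$ is the identity, conditions i) and ii) of Definition \ref{def:inc} hold. Condition iii) holds because, by Corollary \ref{cor:centre} and \eqref{eq:boot},
\[
d_0(h(\xi,1),x_0)\leq d_{t(\xi)}(x(\xi),x_0)+3\sigma+\rho<3\rho\leq\eta/\lambda .
\]
It remains to see that $h$ avoids $A$. By Lemma \ref{lem:drift} i), a curve from $x_0$ to $\{d_0(\cdot,A)<a/4\}$ has $g_t$-length at least $a/8\geq\rho$. Thus $d_0(x(\xi),A)\geq a/4$ for every $\xi$, and Lemma \ref{lem:drift} iii) gives $h(\xi,s)\notin A$. So $\gamma$ is $\eta$-compressible in $M\setminus A$. This contradiction proves the claim.

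By the claim and Lemma \ref{lem:drift} ii), inequality \eqref{eq:boot} implies the same inequality with $\rho/4$ in place of $\rho$. Let $S^*$ be the supremum of those $S\in[0,T]$ for which this stronger inequality holds, noting that it holds for $S=0$. Since $c$ is $\rho/2$-continuous, \eqref{eq:boot} holds for $S=\min\{S^*+\epsilon,T\}$ with some $\epsilon>0$. This forces $S=T$, and the claim completes the proof.
\end{proof}

\begin{theorem}\label{th:main}
Let $g_0$ be a complete metric of bounded curvature which is uniformly equivalent to a coarsely incompressible metric $\bar g$ of bounded curvature. Suppose $g_t$ and $\hat g_t$, $t\in[0,T]$, are complete Ricci flows starting from $g_0$, and that $\hat g_t$ has bounded curvature on $M\times[0,T]$. Then $g_t=\hat g_t$ for all $t\in[0,T]$. That is, strong uniqueness holds for $g_0$.
\end{theorem}

\begin{proof}
Let $\eta$ be as in Definition \ref{def:inc} and set $A_1:=\{\inj_{\bar g}\geq\eta\}$. No geodesic loop shorter than $\eta$ is based in $A_1$. So $A_1$ is regular, by Proposition \ref{prop:key} with $A=\emptyset$. A second application, with $A=A_1$ and $A'=M$, shows that $g_t$ has bounded curvature on some interval $[0,T']$ with $T'>0$. Complete flows of bounded curvature are determined by their initial metric \cite{CZ}, so $g_t=\hat g_t$ on this interval.

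Let $[0,t_0]$ be the largest initial interval on which the flows agree. The metric $g_{t_0}=\hat g_{t_0}$ has bounded curvature and is uniformly equivalent to $\bar g$. If $t_0<T$ then the argument could be restarted at $t_0$. Hence $t_0=T$.
\end{proof}

In the two applications below we write $L:=(D\times\{0\})\cup(\partial D\times[0,1])$. Any map $h$ as in Definition \ref{def:inc} has a continuous restriction to $L$. Given $h$, we triangulate $D$ and subdivide $[0,1]$ so finely that $h$ maps each closed cell of the product to a set of diameter less than $\eta$.

\subsection{Collapse to a manifold}

We use the following consequence of the work of Cheeger, Fukaya and Gromov.
\begin{itemize}
\item[(\textbf{F4})] There exist $\rho_n,\ell_n\in(0,1)$ such that, on a complete $n$-manifold with $|\Rm|\leq1$, no geodesic loop at $x$ shorter than $\ell_n$ is contractible in $B(x,\rho_n)$.
\end{itemize}
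Indeed, by \cite[Theorem 1.3]{CFG}, each point has a neighbourhood containing a ball of definite radius, with a covering whose injectivity radius is bounded below after a $2$-bi-Lipschitz change of metric. Balls in this covering have definite volume for the original metric, and (\textbf{F1}) applies.

Critical points of distance functions are meant in the sense of Grove and Shiohama. Their isotopy lemma \cite{GS} implies that, if $d(z,\cdot)$ has no critical value in $[\alpha,\beta]$, then $B(z,s)\subset B(z,s')$ is a homotopy equivalence for $\alpha<s<s'<\beta$.

\begin{theorem}\label{th:gap}
There is a universal $\epsilon_0>0$ with the following property. Let $g_0$ be complete with $|\Rm|\leq1$, let $\iota>0$, and suppose that one of the following holds:
\begin{enumerate}
\item[i)] There are $0<\alpha<\beta\leq\rho_n$ such that $d_0(z,\cdot)$ has no critical value in $[\alpha,\beta]$ whenever $\inj(z)<\iota$;
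\item[ii)] There is $s\in(0,\rho_n]$ such that, whenever $\inj(z)<\iota$, the ball $B_0(z,s)$ is within pointed Gromov-Hausdorff distance $\epsilon_0s$ of the ball of radius $s$ in some $\R^k$.
\end{enumerate}
Then $g_0$ is coarsely incompressible, and so strong uniqueness holds for $g_0$.
\end{theorem}

\begin{proof}
Assume ii) and let $s/4\leq d_0(z,y)\leq s/3$. Prolonging the corresponding radius in $\R^k$, we find $y'$ with $s/4\leq d_0(y,y')\leq s$ and
\[
d_0(z,y)+d_0(y,y')-d_0(z,y')\leq C\epsilon_0s
\]
for a universal $C$. If $\epsilon_0$ is small then, by Toponogov's theorem, a minimizing geodesic from $y$ to $y'$ makes an obtuse angle with every minimizing geodesic from $y$ to $z$. So $y$ is not critical, and ii) implies i).

Now assume i) and take $\eta<\min\{\iota,\ell_n,(\beta-\alpha)/7\}$. Suppose that $h$ compresses, in $\{\inj<\eta\}$, a geodesic loop $\gamma$ at $x_0$ shorter than $\eta$. For each closed cell $e$ choose $z_e\in h(e)$ and set
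\[
U_e:=B_0\big(z_e,\alpha+(2+\dim e)\eta\big).
\]
Then $h(e)\subset U_e$. If $e'$ is a proper face of $e$ then
\[
B_0(z_e,\alpha+\eta)\subset U_{e'}\subset U_e\subset B_0(z_{e'},\alpha+6\eta).
\]
The composition of any two consecutive inclusions is a homotopy equivalence. Hence so is $U_{e'}\subset U_e$.

We construct a continuous map $h':D\times[0,1]\to M$ with $h'=h$ on $L$ and $h'(e)\subset U_e$ for every cell. Treat the prisms $e=\Delta\times[s_i,s_{i+1}]$, where $\Delta\not\subset\partial D$ is a simplex, in order of increasing $i$ and then of increasing dimension. Let $e'=\Delta\times\{s_{i+1}\}$ be the top face. The map $h'$ is already defined on the remaining faces. These form a disc which is mapped into $U_e$, and whose boundary $\partial e'$ is mapped into $U_{e'}$. Since $U_{e'}\subset U_e$ is a homotopy equivalence, this disc can be deformed in $U_e$, relative to its boundary, into $U_{e'}$. The deformation defines $h'$ on $e$ and $e'$.

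Thus $h'(\cdot,1)$ is a continuous disc with boundary $\gamma$, contained in $B_0(x_0,\alpha+5\eta)\subset B_0(x_0,\rho_n)$. This contradicts (\textbf{F4}).
\end{proof}

\paragraph*{Example 3.1}
Suppose $g_0$ has bounded curvature and finitely many ends. Suppose each end is a Riemannian submersion, with fibre diameter tending to zero, over an end of a complete manifold of bounded curvature and positive injectivity radius. After scaling, condition ii) holds for small $s$ and $\iota$. This includes the fibred cusps of bounded curvature and, in particular, the metric \eqref{eq:cusp}.

\subsection{Metrics of Poincar\'e type}

Let $Y$ be a compact complex manifold of dimension $m$, let $\Sigma=\Sigma_1+\dots+\Sigma_N$ be a divisor with simple normal crossings, and set $M:=Y\setminus\Sigma$. A complete Riemannian metric on $M$ is of \emph{Poincar\'e type} if $Y$ is covered by finitely many coordinate polydiscs $\{|z_i|<\frac12\}$, in each of which $\Sigma=\{z_1\cdots z_k=0\}$ for some $k\geq0$ and the metric is uniformly equivalent to
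\begin{equation}\label{eq:model}
\sum_{i\leq k}\frac{|dz_i|^2}{|z_i|^2\log^2|z_i|}+\sum_{i>k}|dz_i|^2 .
\end{equation}
The metric need not be K\"ahler.

\begin{theorem}\label{th:poincare}
Every metric $g_0$ of Poincar\'e type with bounded curvature is coarsely incompressible, and so strong uniqueness holds for $g_0$.
\end{theorem}

\begin{proof}
Fix a smooth metric on $Y$, so that the inclusion $M\to Y$ is Lipschitz. Choose $\delta>0$ such that each $\delta$-ball in $Y$ lies in one of the polydiscs. Let $E\to Y$ be the fibre product of the line bundles $\mathcal{O}(\Sigma_i)$ with their zero sections removed. This is a bundle with fibre $(\mathbb{C}^*)^N$, and the defining sections of the $\Sigma_i$ form a section $\theta$ of $E$ over $M$.

Suppose a geodesic loop $\gamma$ at $x_0$ is $\eta$-compressible in $M$ by means of $h$. Define $h':=h$ on $L$ and on the vertices. Extend $h'$ over the remaining cells of dimension one, two and three, using the contractibility of small balls in $Y$. If $\eta$ is small enough, independently of $\gamma$, this gives a continuous map $h':D\times[0,1]\to Y$ which sends $D\times\{1\}$ into the $\delta$-ball about $x_0$. Let $U$ be a polydisc containing that ball.

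By the homotopy lifting property, $h'$ has a lift to $E$ which equals $\theta\circ h$ on $L$. So $\theta\circ\gamma$ is contractible in $E|_U\cong U\times(\mathbb{C}^*)^N$. The winding numbers of $z_1,\dots,z_k$ along $\gamma$ therefore vanish, and $\gamma$ lifts to a geodesic loop in the universal covering of $U\setminus\Sigma$.

With the metric \eqref{eq:model}, this covering is an open subset of $(\mathbb{H}^2)^k\times\mathbb{C}^{m-k}$. Since $U$ contains a $g_0$-ball of definite radius about $x_0$, the lifted base point is the centre of a relatively compact ball of definite radius and volume. By (\textbf{F1}), the length of $\gamma$ has a positive lower bound independent of $\gamma$ and $\eta$. It remains to choose $\eta$ below this bound.
\end{proof}

Flows of bounded curvature preserve the K\"ahler condition \cite{Shi2}, and those of Poincar\'e type were studied by Lott and Zhang \cite{LZ}. By Theorem \ref{th:poincare}, every complete Ricci flow from such a K\"ahler metric stays K\"ahler for as long as Shi's solution exists. If $K_Y+\Sigma$ is ample then Kobayashi's metric \cite{Kobayashi}, normalized by $\Ric=-g_0$, is of Poincar\'e type with bounded curvature. The only complete Ricci flow starting from it is therefore $(1+2t)g_0$.

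Finally, Definition \ref{def:inc} is not automatic. Consider a long torus cusp closed off by a solid torus, the whole being collapsed to an interval. The meridian eventually becomes short, and its spanning disc can be pushed along the interval with small jumps. Theorem \ref{th:main} does not apply to a manifold containing such pieces at arbitrarily fine scales. Proposition \ref{prop:key} may be iterated any finite number of times, but we do not know how to treat all singular orbits in this way.

\end{document}
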